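# Reduction of generalized Hamiltonian torus actions: a short proof and a correction of the Fehér–Fairon theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Fehér and Fairon [FF, Theorem 2.14] states that an integrable system with action variables for $G=\mathrm U(1)^{\ell_1}\times\mathbb R^{\ell_2}$ stays integrable after reduction by a compact group. We give a short proof in which one averaging formula supplies the first integrals on all the reduced spaces and symplectic leaves at once.

One assertion of the theorem, integrability on the whole principal stratum, is false as printed when $\ell_2\ge1$. A linear Poisson structure on $\mathbb R^3$ is a counterexample. We prove this assertion as printed when $\ell_2=0$. For $\ell_2\geq 1$ we prove it under a condition that holds in every application in [FF]. All other assertions are proved under the original hypotheses.

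## 1. The statement

Everything is smooth. An action of $G$ is *proper* if $\{g: gC\cap C\ne\emptyset\}$ is compact for every compact set $C$. A point is *free* if its stabilizer is trivial. We write $\mathfrak g x$ for the tangent space at $x$ of the orbit $Gx$. A bivector $P$ defines a bracket and vector fields by $\{f,h\}=P(df,dh)=df(V_h)$.

### Hypotheses

These are the hypotheses of [FF, Scenario 2.11]. A compact connected Lie group $K$ acts on a manifold $M$ with a bivector $P$, and one of the following holds:

- $P$ is a $K$-invariant Poisson structure;
- $P$ is Poisson, $K$ is a Poisson–Lie group, and the action map is Poisson;
- $(M,P)$ is a quasi-Poisson $K$-manifold [AKM].

Let $G=\mathrm U(1)^{\ell_1}\times\mathbb R^{\ell_2}$, with $\ell=\ell_1+\ell_2\ge1$.

**(H1)** $\mathfrak H\subset C^\infty(M)^K$ is an Abelian Poisson subalgebra, and $V_h$ is complete for all $h\in\mathfrak H$.

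**(H2)** On a connected, dense, open, $K$-invariant set $Y\subset M$ there are everywhere independent $K$-invariant functions $H_1,\dots,H_\ell$ with $\{H_i,H_j\}=0$. The fields $V_{H_i}$ generate a proper effective action of $G$ on $Y$.

**(H3)** On $Y$, each $h\in\mathfrak H$ is a function of the $H_i$, and $\operatorname{span}\{dh:h\in\mathfrak H\}=\operatorname{span}\{dH_i\}$ at every point.

**(H4)** Let $Y_0\subset Y$ be the set of points of principal orbit type for $K\times G$. The stabilizer of each $y\in Y_0$ is $K_y\times\{e\}$.

Let $M_*\subset M$ and $Y_1\subset Y$ be the sets of points of principal orbit type for $K$. The reduced spaces are
$$N_0=Y_0/K\ \subset\ N_1=Y_1/K\ \subset\ N=M_*/K .$$
We write $\pi:M_*\to N$ for the projection. An invariant function and the function it induces on a quotient are denoted by the same letter.

### Why these objects are well defined

Two standard facts are needed to state the theorem.

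The first is the principal orbit theorem [DK, Chapter 2]. For a proper action of a connected group on a connected manifold, exactly one orbit type occupies a dense open set. This set is connected, and its projection to its orbit space is a submersion onto a manifold. Uniqueness gives $Y_1=Y\cap M_*$. The points of $Y_0$ have mutually conjugate $K$-stabilizers, and $Y_0$ meets $M_*$, so $Y_0\subset Y_1$. Thus $N_0$ and $N_1$ are connected, dense and open in $N$.

The second is that $V_f$ is $K$-invariant whenever $f$ is, and that the Jacobi identity holds for invariant functions. In the Poisson–Lie case, $P_{kx}-k_*P_x$ is tangent to the $K$-orbit, so $df$ annihilates it. In the quasi-Poisson case, $P$ is invariant and $[P,P]$ is tangent to the orbits. Hence $N$ is a Poisson manifold. Moreover, the flow of $V_f$ commutes with $K$, so it preserves $M_*$ and projects to the Hamiltonian flow of $f$. In particular $K\times G$ acts on $Y$, and it acts properly because $K$ is compact.

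### Integrability

We use [FF, Definitions 1.1 and 1.2]. Let $S$ be a connected Poisson manifold, $\mathfrak H\subset C^\infty(S)$ an Abelian Poisson subalgebra, and $\mathfrak F$ its commutant in $C^\infty(S)$. Then $\mathfrak H$ is an *integrable system of rank $\ell$* if its Hamiltonian vector fields are complete and, on a dense open subset of $S$,
$$
\dim\operatorname{span}\{dh\}_{h\in\mathfrak H}=\dim\operatorname{span}\{V_h\}_{h\in\mathfrak H}=\ell,
\qquad
\dim\operatorname{span}\{dF\}_{F\in\mathfrak F}=\dim S-\ell. \tag{1}
$$

Functions $H_1,\dots,H_\ell$ on a connected dense open subset are *generalized action variables* if they satisfy (H3) there and form an invariant momentum map for a proper effective action of $G$. Below, this subset is always all of $S$.

**Theorem.** *Assume (H1)–(H4).*

**(a)** *The group $G$ acts freely on $N_0$. Let $S$ be $N_0$, or $N_1$, or a symplectic leaf of $N_0$, or a symplectic leaf of $N_1$ that meets $N_0$. Then $\mathfrak H$ induces an integrable system of rank $\ell$ on $S$, with generalized action variables $H_i|_S$.*

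**(b)** *The algebra $\mathfrak H$ induces an integrable system of rank $\ell$ on $N$, provided that*

> **(C)** *for each compact $C\subset Y_0$, the set $GC$ has no limit point in $M_*\setminus Y$.*

*Condition (C) is automatic if $\ell_2=0$. It is also automatic if $Y$ is a union of joint level sets of $\mathfrak H$.*

Theorem 2.14 of [FF] consists of (a) together with (b) without condition (C). In that form it is false.

**Proposition.** *For every $K$, every $\ell_1\ge0$ and every $\ell_2\ge1$, there are data satisfying (H1)–(H4) for which $\mathfrak H$ is not an integrable system on $N$.*

## 2. Previous work and what is new

The principle that reduction generically preserves integrability is developed by Zung [Z] and Jovanović [J]. Fehér [F1] proved it on the principal stratum for free motion on a compact Lie group. The general statement above, with action variables and arbitrary leaves, is due to Fehér and Fairon. Later work uses torus actions for collective Hamiltonians [F2] and for the strata of spin Calogero–Moser–Sutherland systems [MZ]. I know of no other proof of the general theorem, and of no earlier correction.

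The proof in [FF] passes through eight intermediate statements: Lemmas 2.1–2.4 and 2.13, Theorem 2.7, and Corollaries 2.8 and 2.9. It obtains first integrals from coordinates on further orbit spaces. These are formed separately for $K\times G$ acting on $Y$, and for $G$ acting on $N_0$, on $N_1$ and on each leaf. Each relies on the structure theory of proper actions of possibly non-compact groups.

The following is new here.

1. **A simpler proof.** No quotient by $G$ or $K\times G$ is formed. Slices and orbit types are not used beyond defining the spaces in the statement. Two lemmas, proved below from calculus and Baire's theorem, handle all four kinds of space in (a) in one argument.
2. **The same integrals on every leaf.** The proof shows that restrictions of $G$-invariant functions on $N_1$ already give enough first integrals on each leaf in (a), embedded or not.
3. **A correction.** The assertion about $N$ holds for all data of type $(\ell_1,\ell_2)$ if and only if $\ell_2=0$. Condition (C) repairs it in the other cases and preserves all applications in [FF].

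The statements of the two lemmas are classical. Lemma 1 is the free case of a known description of the differentials of invariant functions [OR, §2.5], and averaging over a proper action goes back at least to Palais [P]. Lemma 2 is a special case of the principal orbit theorem, and its proof uses Bochner's averaged chart [B]. Both are proved in full.

## 3. Two lemmas

Let $G$ act properly on a manifold $X$. For $f\in C_c^\infty(X)$, use Haar measure to define
$$\bar f(x)=\int_G f(gx)\,dg .$$
When $x$ ranges over a compact set, properness makes the integrand vanish for $g$ outside a compact set. So $\bar f$ is smooth, and we may differentiate under the integral. The function $\bar f$ is $G$-invariant and vanishes outside $G\cdot\operatorname{supp}f$.

**Lemma 1.** *Let $x$ be a free point and $v\in T_xX\setminus\mathfrak gx$. Then $d\bar f(v)>0$ for some $f\in C_c^\infty(X)$, which may be supported in any given neighbourhood of $x$.*

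*Proof.* The orbit map $g\mapsto gx$ is an injective immersion, so a small piece of the orbit is a coordinate plane in some chart at $x$. Hence there are $u\in C^\infty(X)$ and an open neighbourhood $W$ of $e$ with $du(v)>0$ and $u(gx)=0$ for $g\in W$. Shrink $W$ so that also $du(g_*v)>0$ for $g\in W$.

The orbit map is proper, so $(G\setminus W)x$ is closed. This set does not contain $x$. Choose a bump function $\rho\ge0$ with $\rho(x)>0$, whose support misses this set and lies in the given neighbourhood. For $f=\rho u$ we get
$$d\bar f(v)=\int_G df(g_*v)\,dg=\int_W\rho(gx)\,du(g_*v)\,dg>0. \qquad\square$$

**Lemma 2.** *If $X$ is connected and the action is effective, then the free points are dense.*

*Proof.* A non-trivial stabilizer is a compact subgroup of $G$, so it is finite or contains a circle. In both cases it contains an element $g\ne e$ of finite order. The group $G$ has only countably many such elements. By Baire's theorem, it suffices to show that the fixed set of each has empty interior.

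Let $g\ne e$ have order $m$, let $Z$ be the interior of its fixed set, and let $x\in\overline Z$. By continuity, $gx=x$ and $d_xg=\mathrm{id}$. Take a chart $\phi$ at $x$, and near $x$ put
$$\psi=\sum_{j=0}^{m-1}\phi\circ g^j .$$
Then $d_x\psi=m\,d_x\phi$, so $\psi$ is injective near $x$. Since $\psi\circ g=\psi$, the map $g$ is the identity near $x$. Thus $Z$ is closed as well as open. Effectiveness gives $Z\ne X$, so $Z=\emptyset$. $\square$

## 4. Proof of the Theorem

### Part (a)

**Action variables.** The action of $G$ commutes with $K$, so it preserves $Y_1$ and $Y_0$. It descends through the submersion $\pi$ to a smooth action on $N_1$ that preserves $N_0$ and is generated by the $V_{H_i}$.

A Hamiltonian trajectory stays in its symplectic leaf, where it is a trajectory of the restricted Hamiltonian. So in all four cases the functions $H_i|_S$ generate a smooth action of $G$ on $S$, the restriction of the action on $N_1$. Condition (H3) and the relations $\{H_i,H_j\}=0$ descend to $N_1$ and restrict to $S$. They show that the $H_i$ and all $h\in\mathfrak H$ are $G$-invariant.

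If $C\subset S$ is compact, then $\tilde C=\pi^{-1}(C)\subset Y$ is compact because $K$ is. Therefore
$$\{g:gC\cap C\ne\emptyset\}=\{g:g\tilde C\cap\tilde C\ne\emptyset\}$$
is compact, and the action on $S$ is proper.

If $g$ fixes $\pi(y)\in N_0$, then $(k,g)$ fixes $y$ for some $k\in K$, so $g=e$ by (H4). Thus $G$ acts freely on $N_0$. Since $S$ meets $N_0$, the action on $S$ is effective. So the $H_i|_S$ have all the properties required of generalized action variables.

**Completeness.** Let $h\in\mathfrak H$ and $x\in S$. The field $V_h$ is $G$-invariant, because $h$ is invariant and $G$ acts by Poisson maps. By (H3), $V_h(x)$ is the velocity at $s=0$ of the curve $s\mapsto\exp(s\xi)x$ for some $\xi\in\mathfrak g$. By invariance, this is an integral curve of $V_h$ for all $s\in\mathbb R$.

**The dimensions in (1).** Let $x\in S$ be free. By (H3), the vectors $V_h(x)$ span $\mathfrak gx$, which has dimension $\ell$. The $V_{H_i}(x)$ are independent, so the differentials of the $H_i|_S$ are independent at $x$. Hence the $dh$ also span a space of dimension $\ell$.

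The differential of every $F\in\mathfrak F$ vanishes on $\mathfrak gx$. Conversely, apply Lemma 1 with $X=N_1$. The functions $\bar f|_S$ are $G$-invariant, so they lie in $\mathfrak F$ by (H3). No vector of $T_xS\setminus\mathfrak gx$ is annihilated by all their differentials. Hence
$$\bigcap_{F\in\mathfrak F}\ker d_xF=\mathfrak gx, \tag{2}$$
and (1) holds at $x$.

It also holds near $x$. Indeed, the $V_{H_i}$ remain independent there. This keeps the first two dimensions equal to $\ell$ and bounds the third by $\dim S-\ell$. The third cannot drop, because independence is an open condition. By Lemma 2 the free points are dense in $S$, so (1) holds on a dense open set. $\square$

### Part (b)

The flows of $\mathfrak H$ on $N$ are complete, since they are projections of the complete flows on $M_*$. By part (a), the first two dimensions in (1) equal $\ell$ on the dense open set $N_0$.

Let $f\in C_c^\infty(N_0)$, and form $\bar f\in C^\infty(N_1)$. Apply (C) to the compact set $\pi^{-1}(\operatorname{supp}f)$. Since $\pi$ is open, each point of $N\setminus N_1$ has a neighbourhood disjoint from $G\cdot\operatorname{supp}f$. So $\bar f$ extends by zero to a smooth function on $N$, and this extension commutes with $\mathfrak H$. By Lemma 1, these extensions give (2) for $S=N$ at every $x\in N_0$. This proves integrability on $N$.

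It remains to check the two criteria for (C). If $\ell_2=0$, then $GC$ is a compact subset of $Y$, so (C) holds.

Now suppose that $Y$ is a union of joint level sets of $\mathfrak H$. Let $g_nc_n\to p\in M$, with $g_n\in G$ and $c_n\in C$. Passing to a subsequence, assume $c_n\to c\in C$. Every $h\in\mathfrak H$ is continuous on $M$ and $G$-invariant on $Y$, so
$$h(p)=\lim h(g_nc_n)=\lim h(c_n)=h(c).$$
Thus $p$ lies in the same joint level set as $c$, and so $p\in Y$. $\square$

## 5. The counterexample and the scope of the correction

*Proof of the Proposition.* First let $K$ be trivial and $G=\mathbb R$. Take $M=N=\mathbb R^3$ with the Lie–Poisson bracket
$$\{x,z\}=x,\qquad\{y,z\}=y,\qquad\{x,y\}=0 .$$
Put
$$\mathfrak H=\{\psi(z):\psi\in C^\infty(\mathbb R)\},\qquad H_1=z,\qquad Y=\{(x,y,z):(x,y)\ne(0,0)\}.$$

The fields $V_{\psi(z)}=\psi'(z)(x\partial_x+y\partial_y)$ are complete. The set $Y$ is connected, dense and open. The flow of $V_z$ is
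$$(x,y,z)\mapsto(e^sx,e^sy,z).$$
In the cylindrical coordinates $(\log r,\theta,z)$ on $Y$ this flow is a translation, so it is free and proper. Hence (H1)–(H4) hold.

If $F\in C^\infty(\mathbb R^3)$ commutes with $z$, then
$$F(x,y,z)=\lim_{s\to-\infty}F(e^sx,e^sy,z)=F(0,0,z).$$
So $\mathfrak F=\mathfrak H$. The differentials of its elements span a space of dimension $1$ at every point, whereas (1) requires $3-1=2$.

For general $K$, $\ell_1$ and $\ell_2\geq1$, put $G'=\mathrm U(1)^{\ell_1}\times\mathbb R^{\ell_2-1}$ and
$$M=K\times T^*G'\times\mathbb R^3 .$$
Give the factor $K$ the zero bracket, and let $K$ act on it by left translation. Let $H_1,\dots,H_{\ell-1}$ be the momenta on $T^*G'$, let $H_\ell=z$, and let $\mathfrak H$ consist of all smooth functions of the $H_i$. Its flows are complete, and $K\times G$ acts freely and properly on $Y=\{(x,y)\neq(0,0)\}$. So (H1)–(H4) hold.

The space $N=T^*G'\times\mathbb R^3$ has dimension $2\ell+1$. A function commuting with $\mathfrak H$ is independent of the point of $G'$ and, as above, of $x$ and $y$. Thus $\mathfrak F=\mathfrak H$, and the last dimension in (1) is $\ell$ instead of $\ell+1$. $\square$

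**Where the original argument fails.** The proof of [FF, Lemma 2.13] takes invariant functions on $Y_0$ whose support is compact modulo $K\times G$, and extends them by zero to $M_*$. Such a support is closed in $Y$, but it need not be closed in $M_*$.

Condition (C) is exactly what makes this step valid for all such functions. It is sufficient, as in part (b). Conversely, suppose that $GC$ accumulates at a point $p\in M_*\setminus Y$. Choose $f\ge0$ in $C_c^\infty(N_0)$, positive on $\pi(C)$. Then $\bar f\circ\pi$ has a positive lower bound on $GC$, so its extension by zero is discontinuous at $p$.

The example on $\mathbb R^3$ also contradicts [FF, Proposition 2.12], whose proof uses the same kind of extension.

**The applications are unaffected.** In the applications of the theorem in [FF], the group $G$ is compact, with two exceptions. These are the systems $\tilde{\mathfrak H}$ on the cotangent bundle and on the Heisenberg double [FF, Propositions 3.10 and 4.3]. In both there is a map $q:M\to K$ such that
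$$\tilde{\mathfrak H}=q^*C^\infty(K)^K,\qquad \tilde Y=q^{-1}(K^{\mathrm{reg}}),$$
where $K^{\mathrm{reg}}$ is the set of regular elements. Smooth class functions separate conjugacy classes, so $\tilde Y$ is a union of joint level sets of $\tilde{\mathfrak H}$. Hence (C) holds, and the Theorem gives the full conclusion of [FF, Theorem 2.14] in every case to which it is applied there.
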